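\documentclass[envcountsame]{llncs}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}[1]{\langle #1\rangle}
\newcommand{\paw}{\mathrm{paw}}
\newcommand{\dia}{\mathrm{diamond}}
\newcommand{\gem}{\mathrm{gem}}
\newcommand{\AW}{\mathsf{AW}[*]}
\newcommand{\step}[2]{\medskip\noindent{\bf #1} {\em #2}\par\noindent}

\title{First-Order Model Checking on $(H_1,H_2)$-free Graphs:\\ A Complete Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs of graphs $H_1,H_2$ for which the class of graphs with no
induced $H_1$ or $H_2$ is monadically dependent. Combined with theorems of Dreier,
M\"ahlmann and Toru\'nczyk, this settles the parameterized complexity of first-order
model checking on every class defined by two forbidden induced subgraphs: the problem
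is fixed-parameter tractable for the pairs on an explicit list, and $\AW$-hard for all
other pairs. The list contains several infinite families of classes of unbounded
twin-width, as well as all five pairs left open in the published classification of
clique-width. We also obtain a complete dichotomy for $H$-free bipartite graphs. As an
application we show that, those five pairs aside, a class of $(H_1,H_2)$-free graphs
has bounded twin-width exactly when it has bounded clique-width.
\end{abstract}

\section{Introduction}

The {\em first-order model checking} problem asks whether a given graph satisfies a
given first-order sentence~$\varphi$. With $|\varphi|$ as the parameter, it generalizes
the parameterized versions of {\sc Independent Set}, {\sc Dominating Set} and
{\sc Induced Subgraph Isomorphism}. It is $\AW$-hard in general, but it is
fixed-parameter tractable on classes of bounded degree~\cite{Se96}, on classes of
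bounded clique-width~\cite{CMR00} and on nowhere dense classes~\cite{GKS17}.

All of these classes are {\em monadically dependent}, which means, informally, that
first-order logic cannot encode every graph in them. Dreier, M\"ahlmann and
Toru\'nczyk showed that model checking is $\AW$-hard on every hereditary class without
this property~\cite{DMT24} and, very recently, that it is fixed-parameter tractable on
every class with it~\cite{DMT26}. For a concrete class it therefore remains to find out
whether the class is monadically dependent. We do this for all classes defined by two
forbidden induced subgraphs.

\subsection{Notation}

We write $H\ssi G$, and say that $G$ {\em contains}~$H$, if $H$ is isomorphic to an
induced subgraph of~$G$. A graph that contains none of $H_1,\ldots,H_k$ is
{\em $(H_1,\ldots,H_k)$-free}. We use $\overline{G}$ for the complement of~$G$, $G+H$
for a disjoint union and $sG$ for $s$ disjoint copies of~$G$. As usual, $P_s$, $C_s$
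and $K_s$ are the path, cycle and complete graph with $s$ vertices, and $K_{1,s}$ is
the star with $s$ leaves. The {\em paw}, {\em diamond} and {\em gem} are the
complements of $P_1+P_3$, $2P_1+P_2$ and $P_1+P_4$, respectively.

A {\em spider} is a tree formed by paths, its {\em legs}, that start at a common
{\em centre} and are otherwise disjoint. Paths and single vertices are spiders. In a
{\em spider forest} every component is a spider. The spider with three legs, of lengths
$h,i,j$, is~$S_{h,i,j}$. The {\em broom} $B_{s,k}$ is the spider with $s$ legs of
length~$1$ and one leg of length~$k$. Thus $B_{1,2}=P_4$ and $B_{2,3}=S_{1,1,3}$.

\subsection{Research Goal and Motivation}

Our goal is to list the pairs $(H_1,H_2)$ for which first-order model checking is
tractable on $(H_1,H_2)$-free graphs. To our knowledge no such classification was
known. There are three reasons to want one.

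\step{}{1. Obtain a complete dichotomy for two forbidden induced subgraphs.}
Two related classifications have been studied at length. For boundedness of
clique-width, a long series of papers (see~\cite{DJP19,DP16}) led to the summary of
Bonamy et al.~\cite{BBDJPP21}. Call two pairs {\em equivalent} if one arises from the
other by repeatedly exchanging the two graphs, complementing both, or replacing $K_3$
by the paw or conversely. Up to equivalence, that summary covers all pairs except
\begin{equation}\label{eq:five}
\begin{gathered}
(K_3,P_1+S_{1,1,3}),\quad (K_3,S_{1,2,3}),\quad (\gem,P_2+P_3),\\
(\dia,P_1+P_5),\quad (\dia,P_1+P_2+P_3).
\end{gathered}
\end{equation}
For {\sc Graph Isomorphism}, the work of Kratsch and Schweitzer~\cite{KS17},
Schweitzer~\cite{Sc17} and Bonamy et al.~\cite{BBDJPP21} left six pairs undecided.
Neither classification answers our question. For example, $(K_3,K_{1,4})$-free graphs
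have unbounded clique-width but bounded degree. In the other direction,
{\sc Graph Isomorphism} is polynomial-time solvable on $(K_4,2P_2)$-free
graphs~\cite{Sc17}, whereas model checking is hard on them.

\step{}{2. Turn the characterization of monadic dependence into a finite test.}
Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT24} characterized monadic dependence by
forbidden patterns. These patterns have a length~$r$, which is unbounded, and for each
$r$ they come with $2^{\Theta(r^2)}$ possible complementations. To show that a class is
monadically dependent, one must exclude all of them. We reduce this task, for two
forbidden graphs, to a small number of configurations that do not depend on~$r$.

\step{}{3. Compare monadic dependence with width parameters.}
Bounded twin-width~\cite{BKTW22} lies strictly between bounded clique-width and monadic
dependence. It is natural to ask which of the two gaps is already visible with two
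forbidden induced subgraphs.

\subsection{Our Results}

Our main result covers every pair of graphs.

\begin{theorem}\label{thm:main}
The class of $(H_1,H_2)$-free graphs is monadically dependent if and only if, possibly
after exchanging $H_1$ and $H_2$ and possibly after complementing both, one of the
following holds for some $s\geq 2$:
\begin{enumerate}[(i)]
\item $H_1\ssi P_4$;
\item $H_1\ssi K_s$ and $H_2\ssi sP_1+K_{1,s}$ or $B_{s,2}$;
\item $H_1\ssi \overline{P_1+K_{1,s}}$ and $H_2\ssi P_1+K_{1,s}$;
\item $H_1\ssi \overline{sP_1+P_3}$ and $H_2\ssi sP_1+P_3$;
\item $H_1\ssi\paw$ and $H_2\ssi sP_1+K_{1,s}$, $P_1+B_{s,3}$ or $S_{1,2,3}$;
\item $H_1\ssi\dia$ and $H_2\ssi P_1+P_5$ or $P_1+P_2+P_3$;
\item $H_1\ssi\gem$ and $H_2\ssi P_1+P_4$, $P_5$ or $P_2+P_3$.
\end{enumerate}
First-order model checking on $(H_1,H_2)$-free graphs is fixed-parameter tractable in
these cases and $\AW$-hard in all others.
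\end{theorem}

In particular, all five pairs in~\eqref{eq:five} are tractable. The infinite families
in (ii)--(v) also appear on the polynomial side of the classification for
{\sc Graph Isomorphism}~\cite{BBDJPP21,KS17,Sc17}. Our contribution is the
classification of monadic dependence; the algorithm and the hardness reduction are then
those of~\cite{DMT24,DMT26}.

We prove that the listed classes are monadically dependent in Section~\ref{sec:dep} and
that the list is complete in Section~\ref{sec:class}. There we also derive a second
dichotomy.

\begin{theorem}\label{thm:bip}
The class of $H$-free bipartite graphs is monadically dependent if and only if
$H\ssi sP_1+K_{1,s}$ or $H\ssi P_1+B_{s,3}$ for some~$s$, or $H\ssi S_{1,2,3}$.
\end{theorem}

In Section~\ref{sec:app} we turn to twin-width, which behaves quite differently.

\begin{theorem}\label{thm:tww}
Suppose that $(H_1,H_2)$ is not equivalent to a pair in~\eqref{eq:five}. Then the class
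of $(H_1,H_2)$-free graphs has bounded twin-width if and only if it has bounded
clique-width.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Graph classes consist of finite simple graphs, but we use some countably infinite
graphs as tools. A vertex is {\em complete} to a set if it is adjacent to all of its
vertices, and {\em anti-complete} if it is adjacent to none. The same terms are used
for two disjoint sets. The {\em bipartite complement} of a graph with a given
bipartition exchanges edges and non-edges between the two sides.

We specify induced subgraphs as follows. An induced path is written
$\pa{u_1,\ldots,u_k}$. An induced spider is written by listing its centre and then its
legs, so that $(c;\,u\mid v_1,v_2\mid w_1,w_2,w_3)$ is an~$S_{1,2,3}$. A plus sign
joins subgraphs that are anti-complete to each other. Finally,
$w*\pa{u_1,u_2,u_3,u_4}$ is a gem in which $w$ is complete to the path.

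\subsection{Monadic Dependence}

A class $\mathcal C$ {\em transduces} a class $\mathcal D$ if there is a first-order
formula $\varphi(x,y)$, which may refer to finitely many vertex colours, with the
following property. Every graph in $\mathcal D$ can be obtained by colouring a graph
in~$\mathcal C$, replacing its edges by the pairs that satisfy~$\varphi$, and passing
to an induced subgraph. This relation between classes is transitive. A class is
{\em monadically independent} if it transduces the class of all graphs, and
{\em monadically dependent} otherwise~\cite{BS85}. We usually omit the word
``monadically''. We do not need the definitions of clique-width and twin-width, only
the following facts, the first of which is immediate.

\begin{enumerate}[\bf F{a}ct 1.]
\item\label{f:comp} If a class is dependent, then so are its subclasses and the class
of complements of its members.
\item\label{f:tww} Classes of bounded clique-width have bounded twin-width. A class of
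bounded twin-width transduces only classes of bounded twin-width, and it is
dependent~\cite{BKTW22}.
\item\label{f:cubic} The class of cubic graphs has unbounded twin-width~\cite{BGKTW21}.
\end{enumerate}

We now describe the patterns of~\cite{DMT24}. Let $r\geq1$. Take vertices $a_i$
and~$b_j$, called {\em roots}, and disjoint paths $v^1_{i,j},\ldots,v^r_{i,j}$, for all
$i,j\in\Z$. The {\em layers} are $L_0=\{a_i\}$, $L_k=\{v^k_{i,j}\}$ for
$1\leq k\leq r$, and $L_{r+1}=\{b_j\}$. We add edges in one of three ways.
\begin{itemize}
\item In the {\em star $r$-crossing} we add the edges $a_iv^1_{i,j}$ and
$b_jv^r_{i,j}$.
\item In the {\em clique $r$-crossing} we add the same edges and then turn the
neighbourhood of every root into a clique.
\item In the {\em half-graph $r$-crossing} we add $a_hv^1_{i,j}$ for all $h\leq i$ and
$b_hv^r_{i,j}$ for all $h\leq j$.
\end{itemize}
When $r=1$ we write $v_{i,j}$ for $v^1_{i,j}$. To {\em flip} two layers, which may be
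equal, is to complement the adjacency of all pairs of distinct vertices with one vertex
in each. A {\em flipped crossing} arises from a crossing by flipping any set of pairs
of layers. Restricting all subscripts to $\{1,\ldots,k\}$ gives a flipped crossing
{\em of order~$k$}. When no order is mentioned, we mean the infinite graph. The
{\em comparability grid of order~$k$} has vertex set $\{1,\ldots,k\}^2$, and distinct
vertices $(i,j)$ and $(i',j')$ are adjacent when $(i-i')(j-j')\geq 0$.

\subsection{Known Results}

\begin{lemma}[\cite{DMT24}]\label{lem:patterns}
A class $\mathcal C$ is dependent if and only if for every $r\geq1$ there is a $k$ such
that no graph in $\mathcal C$ contains the comparability grid of order~$k$ or a flipped
star, clique or half-graph $r$-crossing of order~$k$.
\end{lemma}

\begin{lemma}[\cite{DMT24,DMT26}]\label{lem:mc}
On a dependent class~$\mathcal C$, first-order model checking can be solved in time
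$O_{\mathcal C,\varphi,\varepsilon}(n^{3+\varepsilon})$ for every $\varepsilon>0$. On a
hereditary independent class it is $\AW$-hard.
\end{lemma}

The first class in the next lemma is that of cographs. The other two results are due to
Brandst\"adt, Le and Mosca.

\begin{lemma}[\cite{BLM04,BLM05}]\label{lem:known}
The classes of $P_4$-free graphs, $(\gem,P_1+P_4)$-free graphs and $(\gem,P_5)$-free
graphs have bounded clique-width.
\end{lemma}

A {\em permutation graph} is a graph on $\{1,\ldots,k\}$ in which, for some
permutation~$\pi$, two vertices $i<j$ are adjacent exactly when $\pi(i)<\pi(j)$. It is
well known that all $P_4$-free graphs and the gem are permutation graphs. We use
Lemma~\ref{lem:patterns} in the following form.

\begin{lemma}\label{lem:test}
A class that includes all finite induced subgraphs of some flipped crossing is
independent. If $H_1$ is a permutation graph and every flipped crossing contains $H_1$
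or~$H_2$, then the class of $(H_1,H_2)$-free graphs is dependent.
\end{lemma}

\begin{proof}
The first statement is immediate from Lemma~\ref{lem:patterns}. For the second,
fix~$r$. There are finitely many flipped $r$-crossings, and each contains $H_1$
or~$H_2$. Adding a constant to all subscripts is an automorphism, so for large $k$ each
flipped $r$-crossing of order~$k$ contains $H_1$ or~$H_2$ as well. In a large
comparability grid, the vertices $(i,\pi(i))$ induce $H_1$ for a suitable~$\pi$. Now
apply Lemma~\ref{lem:patterns}.\qed
\end{proof}

\section{New Monadically Dependent Classes}\label{sec:dep}

Throughout this section $s\geq2$ is fixed and $\Gamma$ is an arbitrary flipped
crossing. In each theorem below the first forbidden graph is $P_4$-free or is the gem.
By Lemma~\ref{lem:test}, it therefore suffices to find one of the two forbidden graphs
in~$\Gamma$.

\subsection{Frames}

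We first remove the dependence on~$r$. Consider a graph with distinct vertices $z$ and
$x_i,y_i$ for $i\in\Z$. Put $X=\{x_i\}$ and $Y=\{y_i\}$, and suppose that:
\begin{enumerate}[(P1)]
\item $Y$ is a clique or an independent set;
\item either $x_iy_j$ is an edge exactly when $i=j$ (the {\em matched} case), or
exactly when $i\neq j$ (the {\em co-matched} case);
\item $z$ is complete or anti-complete to~$X$, and its set $N_Y(z)$ of neighbours
in~$Y$ is $\{y_0\}$ or $Y\setminus\{y_0\}$.
\end{enumerate}
We need two kinds of such graphs.

In a {\em block frame}, $X$ is partitioned into infinitely many infinite {\em blocks}.
Either two vertices of $X$ are adjacent exactly when they share a block ($X$ is
{\em clustered}), or exactly when they do not ($X$ is {\em multipartite}). One block is
$\{x_i: i\geq0\}$, and $x_{-1}$ and $x_{-2}$ lie in different blocks.

In a {\em rooted frame}, $X$ is a clique or an independent set, and there is one more
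vertex~$a$. It is complete or anti-complete to~$Y$, adjacent to $x_i$ for all $i>0$,
and non-adjacent to $x_i$ for all $i<0$. There is no condition on the pairs $az$
and~$ax_0$. Changing only the adjacency of $a$ and $x_0$ gives the {\em mate} of the
frame.

\begin{lemma}\label{lem:frames}
Let $\Gamma$ be a flipped $r$-crossing.
\begin{enumerate}[(a)]
\item If $\Gamma$ is a flipped clique crossing, then it contains a block frame.
\item If $\Gamma$ is a flipped star crossing, or a flipped half-graph crossing with
$r\geq2$, then it contains some rooted frame and also the mate of that frame.
\item If $\Gamma$ is a flipped half-graph $1$-crossing, then it is isomorphic to one in
which neither $L_0,L_1$ nor $L_1,L_2$ is flipped.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat (a) and (b) together. Fix an injection $\kappa:\Z\to\{0,-1,-2,\ldots\}$ with
$\kappa(0)=0$. Let $\rho:\Z\to\{0,1,2,\ldots\}$ be a map to be chosen later, and put
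$x_i=v^1_{\rho(i),\kappa(i)}$. Define $y_i$ and $z$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}\setlength{\tabcolsep}{8pt}
\begin{tabular}{l|ll}
crossing & $y_i$ & $z$\\\hline
$r\geq3$ & $v^2_{\rho(i),\kappa(i)}$ & $v^3_{\rho(0),0}$\\
$r=2$ & $v^2_{\rho(i),\kappa(i)}$ & $b_0$\\
star, $r=1$ & $b_{\kappa(i)}$ & $v_{-1,0}$\\
clique, $r=1$ & $v_{\kappa(i)-1,\kappa(i)}$ & $v_{-1,1}$
\end{tabular}
\end{center}
Before flipping, the only edges within $X\cup Y\cup\{z\}$ that have an end in
$Y\cup\{z\}$ are $y_0z$ and the edges~$x_iy_i$. For the half-graph $2$-crossing this
holds because $\kappa(i)<0$ for $i\neq0$. Each of $X$ and $Y$ lies inside one layer, so
(P1)--(P3) hold after flipping.

In the clique crossing, $x_i$ and $x_j$ are adjacent before flipping exactly when
$\rho(i)=\rho(j)$. We obtain (a) by choosing $\rho$ so that its fibres are the required
blocks.

For (b), let $a=a_1$ and let $\rho$ take values in $\{0,1\}$. Before flipping, $X$ is
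independent, $a$ has no neighbour in $Y\cup\{z\}$, and $a$ is adjacent to $x_i$ exactly
when $\rho(i)=1$. Give $\rho$ one value on the positive integers and the other on the
negative integers, in such a way that $a$ is adjacent to $x_1$ after flipping. The two
choices of $\rho(0)$ then give a rooted frame and its mate.

For (c), the map $a_h\mapsto a_{1-h}$, $v_{i,j}\mapsto v_{-i,j}$, $b_j\mapsto b_j$
exchanges edges and non-edges between $L_0$ and $L_1$ and preserves all other
adjacencies. The same works for $L_1$ and~$L_2$.\qed
\end{proof}

We call $\Gamma$ {\em short} in case~(c), and we then assume that it has the form given
there. In case~(b) we may work in the frame or in its mate, so {\em we may choose
whether $ax_0$ is an edge}. Unless we say otherwise, it is one. In every frame, $z$ is
adjacent to exactly one of $y_0,y_1$. We write $\{p,q\}=\{0,1\}$, where $z$ is adjacent
to~$y_p$ and not to~$y_q$.

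\begin{lemma}\label{lem:star}
Every flipped star or half-graph crossing contains $sP_1+K_{1,s}$ or its complement.
\end{lemma}

\begin{proof}
The layer $L_1$ is an independent set or a clique. Take $a_1$ together with $s$ of its
neighbours and $s$ of its non-neighbours in~$L_1$.\qed
\end{proof}

\subsection{The Case $H_1=K_s$}

\begin{theorem}\label{thm:clique}
The classes of $(K_s,sP_1+K_{1,s})$-free graphs and $(K_s,B_{s,2})$-free graphs are
dependent.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ is $K_s$-free. Every block frame contains~$K_s$, so $\Gamma$ is a
flipped star or half-graph crossing, and all its layers are independent. As
$K_s\ssi\overline{sP_1+K_{1,s}}$, Lemma~\ref{lem:star} shows that $\Gamma$ contains
$sP_1+K_{1,s}$.

It remains to find~$B_{s,2}$. If $\Gamma$ is short, take
$(a_1;\,v_{1,1}\mid\cdots\mid v_{1,s}\mid v_{2,1},a_2)$. Otherwise $\Gamma$ contains a
rooted frame with $X$ and $Y$ independent, and we take the following.
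\begin{center}
\renewcommand{\arraystretch}{1.2}\setlength{\tabcolsep}{6pt}
\begin{tabular}{ll|l}
frame & $a$ to $Y$ & copy of $B_{s,2}$\\\hline
matched & anti-complete & $(a;\,x_1\mid\cdots\mid x_s\mid x_{s+1},y_{s+1})$\\
matched & complete & $(a;\,x_1\mid\cdots\mid x_s\mid y_{-1},x_{-1})$\\
co-matched & anti-complete & $(y_0;\,x_{-1}\mid\cdots\mid x_{-s}\mid x_1,a)$\\
co-matched & complete & $(y_1;\,x_{-1}\mid\cdots\mid x_{-s}\mid a,x_1)$
\end{tabular}
\end{center}
This covers all possibilities.\qed
\end{proof}

\subsection{The Case $H_1=\overline{H_2}$}

\begin{theorem}\label{thm:self}
For $H\in\{P_1+K_{1,s},\,sP_1+P_3\}$, the class of $(\overline H,H)$-free graphs is
dependent.
\end{theorem}

\begin{proof}
Both choices of $H$ are contained in $sP_1+K_{1,s}$. By Lemmas~\ref{lem:frames}
and~\ref{lem:star} it is enough to find $H$ or $\overline H$ in a block frame. The
complement of a block frame is a block frame, so we may assume that $X$ is clustered.
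Let $I$ consist of one vertex from each of $s$ blocks that avoid~$x_0$.

If the frame is matched, then $\{y_0,x_0,x_1,\ldots,x_s\}$ induces
$\overline{P_1+K_{1,s}}$ and $I\cup\{y_0,x_0,x_1\}$ induces $sP_1+P_3$.

If it is co-matched, then $I\cup\{y_0,x_0\}$ induces $P_1+K_{1,s}$. The graph
$\overline{sP_1+P_3}$ consists of a $P_1+P_2$ that is complete to a~$K_s$. If $Y$ is a
clique, take $\{x_{-1},x_0,x_1\}$ and $\{y_2,\ldots,y_{s+1}\}$. If $Y$ is independent,
take $\{y_0,x_0,y_1\}$ and $\{x_2,\ldots,x_{s+1}\}$.\qed
\end{proof}

\subsection{The Case $H_1=\paw$}

A rooted frame is {\em plain} if $X\cup\{z\}$ and $Y\cup\{a\}$ are both independent.
The next two lemmas will also be used for the diamond.

\begin{lemma}\label{lem:plain}
If $\Gamma$ contains a plain rooted frame and its mate, then it contains $S_{1,2,3}$
and $P_1+B_{s,3}$.
\end{lemma}

\begin{proof}
First let the frame be matched. There are four possibilities.
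\begin{itemize}
\item $N_Y(z)=\{y_0\}$ and $az$ is not an edge. Take\\
$(a;\,x_1\mid x_2,y_2\mid x_0,y_0,z)$ and
$x_{-1}+(a;\,x_1\mid\cdots\mid x_s\mid x_0,y_0,z)$.
\item $N_Y(z)=\{y_0\}$ and $az$ is an edge. Choose $ax_0$ to be a non-edge and take\\
$(a;\,x_1\mid x_2,y_2\mid z,y_0,x_0)$ and
$x_{-1}+(a;\,x_1\mid\cdots\mid x_s\mid z,y_0,x_0)$.
\item $N_Y(z)=Y\setminus\{y_0\}$ and $az$ is not an edge. Take\\
$(z;\,y_2\mid y_{-1},x_{-1}\mid y_1,x_1,a)$ and
$y_0+(z;\,y_{-1}\mid\cdots\mid y_{-s}\mid y_1,x_1,a)$.
\item $N_Y(z)=Y\setminus\{y_0\}$ and $az$ is an edge. Take\\
$(z;\,y_1\mid y_{-1},x_{-1}\mid a,x_0,y_0)$ and
$x_{-2}+(a;\,x_1\mid\cdots\mid x_s\mid z,y_{-1},x_{-1})$.
\end{itemize}
In each copy of $P_1+B_{s,3}$, the isolated vertex lies on the same side of the
bipartition $(X\cup\{z\},Y\cup\{a\})$ as the leaves of the broom.

Now let the frame be co-matched. Taking the bipartite complement and replacing each
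subscript $i$ by $-i$ gives a matched plain frame, and this operation sends mates to
mates. It therefore suffices to check that the copies above are isomorphic to their
bipartite complements. The bipartite complement of
$(c;\,u\mid v_1,v_2\mid w_1,w_2,w_3)$ is $(v_2;\,w_1\mid w_3,c\mid u,w_2,v_1)$. If $o$
is on the side of~$u_1$, then the bipartite complement of
$o+(c;\,u_1\mid\cdots\mid u_s\mid w_1,w_2,w_3)$ is
$w_1+(w_2;\,u_1\mid\cdots\mid u_s\mid o,c,w_3)$.\qed
\end{proof}

\begin{lemma}\label{lem:short}
If $\Gamma$ is short and is paw-free or diamond-free, then it contains $S_{1,2,3}$ and
$P_1+B_{s,3}$.
\end{lemma}

\begin{proof}
For each layer, some vertex outside it has two neighbours and two non-neighbours in it.
If that layer were a clique, we would obtain both a paw and a diamond. So all layers
are independent. If $L_0$ were complete to~$L_2$, then $\{a_1,b_1,v_{1,1},v_{1,0}\}$
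would induce a paw and $\{a_1,b_1,v_{1,1},v_{2,2}\}$ a diamond. Hence no pair of layers
is flipped, and $\Gamma$ contains
$(a_1;\,v_{1,0}\mid v_{2,0},a_2\mid v_{1,1},b_1,v_{0,1})$ and
$v_{0,0}+(a_1;\,v_{1,-1}\mid\cdots\mid v_{1,-s}\mid v_{1,1},b_1,v_{0,1})$.\qed
\end{proof}

\begin{theorem}\label{thm:paw}
For $H\in\{sP_1+K_{1,s},\,P_1+B_{s,3},\,S_{1,2,3}\}$, the class of $(\paw,H)$-free
graphs is dependent.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ is paw-free. Every block frame contains a paw, on the following
vertices.
\begin{center}
\renewcommand{\arraystretch}{1.2}\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|ll}
 & matched & co-matched\\\hline
$X$ clustered & $y_0,x_0,x_1,x_2$ & $y_0,x_{-1},x_1,x_2$\\
$X$ multipartite & $y_0,x_0,x_{-1},x_{-2}$ & $y_0,x_{-1},x_0,x_1$
\end{tabular}
\end{center}
So $\Gamma$ is a flipped star or half-graph crossing. Since
$\paw\ssi\overline{sP_1+K_{1,s}}$, Lemma~\ref{lem:star} shows that $\Gamma$ contains
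$sP_1+K_{1,s}$. For the other two graphs, by Lemmas~\ref{lem:frames}, \ref{lem:plain}
and~\ref{lem:short}, we need only show that a paw-free rooted frame is plain.

The set $X$ is independent, as otherwise $\{a,x_1,x_{-1},x_{-2}\}$ induces a paw. If
$Y$ is a clique, then a paw is induced by $\{x_1,y_1,y_2,y_3\}$ in the matched case and
by $\{x_1,x_3,y_1,y_2\}$ in the co-matched case. So $Y$ is independent. If $a$ is
complete to~$Y$, then $a$ and~$x_1$, with one neighbour and one non-neighbour of $x_1$
in~$Y$, induce a paw. If $z$ is complete to~$X$, then $z$ and~$y_p$, with one neighbour
and one non-neighbour of $y_p$ in~$X$, induce a paw. Hence the frame is plain.\qed
\end{proof}

\subsection{The Case $H_1=\dia$}

\begin{theorem}\label{thm:diamond}
For $H\in\{P_1+P_5,\,P_1+P_2+P_3\}$, the class of $(\dia,H)$-free graphs is dependent.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ is diamond-free. We find both graphs in~$\Gamma$. Both are
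contained in~$S_{1,2,3}$, so Lemma~\ref{lem:short} applies if $\Gamma$ is short.
Otherwise Lemma~\ref{lem:frames} provides a frame.

\step{Case 1:}{The frame is a block frame.}
The set $X$ is clustered, as otherwise $\{x_{-2},x_{-1},x_0,x_1\}$ induces a diamond.
The frame is matched, as otherwise $\{y_0,x_0,x_1,x_2\}$ does. Now
$x_{-2}+\pa{y_0,x_0,x_1}$, together with an edge in the block of~$x_{-1}$, is a
$P_1+P_2+P_3$. If $Y$ is a clique, we also have
$x_{-2}+\pa{x_1,x_0,y_0,y_{-1},x_{-1}}$. Suppose that $Y$ is independent. The vertex
$z$ is anti-complete to~$X$, as otherwise $\{z,x_p,x_q,y_p\}$ induces a diamond. So we
have $x_{-2}+\pa{z,y_p,x_p,x_q,y_q}$.

\medskip\noindent
In the remaining cases the frame is rooted. Then $X$ is independent, as otherwise
$\{a,x_{-1},x_1,x_2\}$ induces a diamond.

\step{Case 2:}{The frame is co-matched.}
None of $\{x_1,y_1,y_2,y_3\}$, $\{a,x_1,y_2,y_3\}$ and $\{z,y_p,x_2,x_3\}$ induces a
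diamond. This shows in turn that $Y$ is independent, that $a$ is anti-complete to~$Y$
and that $z$ is anti-complete to~$X$. The frame is plain, and Lemma~\ref{lem:plain}
applies.

\step{Case 3:}{The frame is matched and $a$ is anti-complete to~$Y$.}
We have $x_{-2}+\pa{x_{-1},y_{-1}}+\pa{x_1,a,x_2}$. We also have
$x_{-2}+\pa{y_1,x_1,a,x_2,y_2}$ if $Y$ is independent, and
$x_{-2}+\pa{a,x_1,y_1,y_{-1},x_{-1}}$ if $Y$ is a clique.

\step{Case 4:}{The frame is matched and $a$ is complete to~$Y$.}
The set $Y$ is independent, as otherwise $\{a,x_1,y_1,y_2\}$ induces a diamond. This
gives $x_{-3}+\pa{x_{-1},y_{-1},a,y_{-2},x_{-2}}$. If $z$ were complete to~$X$, then a
diamond would be induced by $\{a,z,x_1,x_2\}$ when $az$ is an edge, and by
$\{a,z,x_p,y_p\}$ when it is not. So $z$ is anti-complete to~$X$, and we have
$x_2+\pa{x_q,y_q}+\pa{x_p,y_p,z}$.\qed
\end{proof}

\subsection{The Case $H_1=\gem$}

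\begin{theorem}\label{thm:gem}
The class of $(\gem,P_2+P_3)$-free graphs is dependent.
\end{theorem}

\begin{proof}
We exhibit a gem or a $P_2+P_3$ in each outcome of Lemma~\ref{lem:frames}.

\step{Case 1:}{$\Gamma$ is short.}
Suppose that $L_1$ is a clique. We have $v_{1,1}*\pa{a_1,b_1,v_{0,1},v_{0,0}}$ if $L_0$
is complete to~$L_2$, and $v_{1,1}*\pa{a_1,v_{1,0},v_{0,1},b_1}$ otherwise.

Suppose that $L_1$ is independent. If $L_0$ is anti-complete to~$L_2$, we have
$\pa{b_1,v_{0,1}}+\pa{v_{1,0},a_1,v_{2,0}}$. Otherwise we have
$a_1*\pa{v_{2,0},a_2,b_1,v_{1,1}}$ if $L_0$ is a clique, and
$b_1*\pa{v_{1,1},a_1,v_{2,1},a_2}$ if $L_0$ is independent.

\step{Case 2:}{$\Gamma$ contains a block frame.}
Suppose that the frame is co-matched. If $Y$ is a clique, choose distinct $i,j,k$ with
$x_i,x_j$ non-adjacent and take $y_k*\pa{x_i,y_j,y_i,x_j}$. If $Y$ is independent,
choose a triangle $x_i,x_j,x_k$ and take $x_k*\pa{y_i,x_j,x_i,y_j}$.

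Suppose that it is matched. If $X$ is clustered, take $\pa{y_0,x_0,x_1}$ and an edge in
another block. If $X$ is multipartite, take $z*\pa{y_p,x_p,x_{-1},x_q}$ when $z$ is
complete to~$X$, and $\pa{z,y_p}+\pa{x_2,x_{-1},x_3}$ when it is not.

\step{Case 3:}{The frame is rooted and $X$ is a clique.}
If the frame is co-matched, take $x_1*\pa{x_{-1},x_{-2},y_{-1},a}$ when $a$ is complete
to~$Y$, and $x_2*\pa{a,x_1,x_{-1},y_1}$ when it is not. If the frame is matched and $a$
is complete to~$Y$, take $x_1*\pa{y_1,a,x_2,x_{-1}}$.

So let the frame be matched, with $a$ anti-complete to~$Y$. If $z$ is anti-complete
to~$X$, take $\pa{x_{-1},x_{-2}}+\pa{a,z,y_p}$ when $az$ is an edge, and
$\pa{z,y_p}+\pa{a,x_2,x_{-2}}$ when it is not. If $z$ is complete to~$X$ and $az$ is
not an edge, take $x_p*\pa{y_p,z,x_2,a}$. Finally, let $z$ be complete to $X\cup\{a\}$.
Choose $ax_0$ to be a non-edge, let $y_i$ be the neighbour of $z$ in $\{y_{-1},y_0\}$,
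and take $z*\pa{y_i,x_i,x_2,a}$.

\step{Case 4:}{The frame is rooted and $X$ is independent.}
If $a$ is anti-complete to~$Y$, take $\pa{x_{-1},y_{-1}}+\pa{x_1,a,x_2}$ in the matched
case and $\pa{a,x_1}+\pa{x_{-1},y_1,x_{-2}}$ in the co-matched case.

So let $a$ be complete to~$Y$. If $Y$ is a clique, then $\{x_1,x_2,y_1,y_2\}$ induces
a~$P_4$, which forms a gem with~$a$. If $Y$ is independent and the frame is co-matched,
take $a*\pa{x_1,y_2,x_3,y_1}$. We are left with a matched frame in which $Y$ is
independent. If $z$ is anti-complete to~$X$, take $\pa{x_q,y_q}+\pa{x_p,y_p,z}$. If $z$
is complete to~$X$, take $a*\pa{y_p,z,x_q,y_q}$ when $az$ is an edge, and
$\pa{a,y_q}+\pa{x_{-1},z,x_{-2}}$ when it is not.\qed
\end{proof}

\section{The Classifications}\label{sec:class}

We first collect independent classes and then show that they account for every pair
missing from Theorem~\ref{thm:main}. The reduction to two forests follows the scheme
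used for {\sc Graph Isomorphism}~\cite{KS17,Sc17} and for clique-width~\cite{DP16}.

\begin{lemma}\label{lem:spider}
If $H$ is not a spider forest and $r\geq|V(H)|$, then the star $r$-crossing is
$H$-free.
\end{lemma}

\begin{proof}
Any two roots are at distance more than~$r$, so a connected subgraph on at most $r$
vertices includes at most one root. Every other vertex has degree~$2$, and every cycle
includes at least two roots. Such a subgraph is therefore a spider.\qed
\end{proof}

Call $\{F_1,F_2\}$ a {\em hard pair} if the class of $(\overline{F_1},F_2)$-free graphs
is independent; we allow $F_1=F_2$. By Fact~\ref{f:comp}, the order of $F_1$ and $F_2$
is irrelevant, and a hard pair stays hard when a member is replaced by a graph
containing it. All classes in the next lemma were known to have unbounded clique-width,
and several of our constructions adapt ones used for clique-width or
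{\sc Graph Isomorphism}~\cite{BBDJPP21,DHP19,DP16,KS17}. The graph for~(c) is
essentially that of Brandst\"adt, Engelfriet, Le and Lozin~\cite{BELL06}.

\begin{lemma}\label{lem:hard}
The following pairs are hard:
\begin{enumerate}[(a)]
\item $\{K_{1,3},2P_2\}$ and $\{K_{1,3},2P_1+P_2\}$;
\item $\{2P_2,2P_2\}$;
\item $\{4P_1,2P_2\}$;
\item $\{4P_1,P_1+P_4\}$;
\item $\{3P_1,2P_3\}$;
\item $\{3P_1,3P_2\}$, $\{3P_1,2P_1+2P_2\}$ and $\{3P_1,2P_1+P_4\}$;
\item $\{2P_1+P_2,P_6\}$ and $\{2P_1+P_2,P_2+P_4\}$;
\item $\{P_1+P_4,P_1+2P_2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:test}, it is enough to give a flipped crossing that avoids the
relevant graphs.

\medskip\noindent
(a) Take the clique $2$-crossing. The closed neighbourhoods of its roots are cliques
that partition the vertex set; call them {\em parts}. The edges between different parts
form a matching, and two parts are joined by at most one edge. Every neighbourhood thus
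induces a clique plus at most one isolated vertex, which excludes $K_{1,3}$ and the
diamond. An induced $C_4$ would alternate between edges inside parts and matching
edges, so it would join two parts twice. Hence $C_4=\overline{2P_2}$ is excluded too.

\medskip\noindent
(b) In the star $1$-crossing, turn $L_0\cup L_2$ into a clique. The vertex set splits
into a clique and an independent set, so the graph is $(C_4,2P_2)$-free.

\medskip\noindent
(c) and (e) In the half-graph $r$-crossing, where $r\in\{1,2\}$, make $L_0$ complete
to~$L_{r+1}$. The result is $3$-colourable if $r=1$ and bipartite if $r=2$. Suppose
that it contains~$2P_{r+1}$. Each of the two paths includes a root, since the other
vertices induce disjoint copies of~$P_r$. As $L_0$ is complete to~$L_{r+1}$, all roots
on the two paths lie in the same layer, say~$L_0$. Each path then has an edge between
$L_0$ and~$L_1$. These two edges form an induced~$2P_2$, which is impossible because
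the neighbourhoods in $L_1$ of the vertices of $L_0$ are nested.

\medskip\noindent
(d) In the star $2$-crossing, turn $L_0\cup L_3$, $L_1$ and $L_2$ into cliques. The
result is $4P_1$-free. The neighbourhood of a root consists of two cliques that are
anti-complete to each other. The neighbourhood of any other vertex consists of a
clique, one root and one isolated vertex. All neighbourhoods are $P_4$-free, so there
is no gem.

\medskip\noindent
(f) Take the bipartite complement of the star $1$-crossing, with sides $L_1$ and
$L_0\cup L_2$. It is $K_3$-free. The star $1$-crossing has girth~$8$, so every
six-vertex induced subgraph of our graph has a forest as its bipartite complement.
Consider a copy of $3P_2$, $2P_1+2P_2$ or $2P_1+P_4$. If it has three vertices on each
side, its bipartite complement has at least six edges. Otherwise it has two isolated
vertices on one side and two vertices on the other, and these four form a $C_4$ in the
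bipartite complement. Both outcomes are impossible.

\medskip\noindent
(g) In the star $1$-crossing, make $L_0$ complete to~$L_2$. Every edge lies in exactly
one triangle, so there is no diamond. The two neighbours of a vertex of $L_1$ are
adjacent, so all inner vertices of an induced path are roots. The roots induce a
$P_4$-free graph, which excludes~$P_6$. Every root is adjacent to an end of the middle
edge of any induced~$P_4$, and every edge includes a root. This excludes $P_2+P_4$.

\medskip\noindent
(h) In the clique $2$-crossing, complement the subgraphs induced by the two
{\em halves} $L_0\cup L_1$ and $L_2\cup L_3$. Each half becomes complete multipartite,
and its classes are parts as defined in~(a). Every neighbourhood induces a complete
multipartite graph plus at most one isolated vertex, so there is no gem. Suppose that
there is an induced $P_1+2P_2$. At least three of its vertices lie in one half. A half
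is $(P_1+P_2)$-free, so the vertices in that half are independent. They are therefore
the isolated vertex and one end of each edge, and they lie in one part. The other two
ends are non-adjacent and lie in the other half, so they also share a part. Two parts
are then joined by two edges, a contradiction.\qed
\end{proof}

\begin{lemma}\label{lem:forests}
Let $F$ be a spider forest.
\begin{enumerate}[(1)]
\item If $F$ is $3P_1$-free, then $F\ssi P_4$ or $F=2P_2$.
\item If $F$ is $(2P_2,P_1+P_4)$-free, then $F\ssi sP_1+K_{1,s}$ or $F=B_{s,2}$ for
some $s\geq1$.
\item If $F$ is $(2P_2,2P_1+P_2)$-free, then $F=P_4$ or $F\ssi P_1+K_{1,s}$ for
some~$s$.
\item If $F$ is $(2P_3,3P_2,2P_1+2P_2,2P_1+P_4)$-free, then $F$ is contained in
$sP_1+K_{1,s}$, $P_1+B_{s,3}$ or $S_{1,2,3}$ for some~$s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a component {\em non-trivial} if it has an edge.

(1) Since $F$ is bipartite, it has at most four vertices, and the claim follows by
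inspection.

(2) There is at most one non-trivial component. It is a $P_5$-free spider, so it is a
star or a broom~$B_{s,2}$. A broom contains~$P_4$, and in that case $F$ has no isolated
vertex.

(3) As $2P_1+P_2\ssi P_1+P_4$, we may apply~(2). The broom $B_{2,2}$ contains
$2P_1+P_2$, and so does a non-trivial star with two isolated vertices. An edgeless
graph is contained in a star.

(4) Suppose that $F$ has at least two non-trivial components. As $F$ is $2P_3$-free,
one of them is a~$P_2$. Deleting it leaves a $(2P_2,2P_1+P_2)$-free graph. By~(3),
either $F=P_2+P_4\ssi S_{1,2,3}$ or $F\ssi P_1+P_2+K_{1,s}\ssi P_1+B_{s,3}$.

We may now assume that $F$ has exactly one non-trivial component~$T$, and that $T$ is
not a star. Then $T$ contains~$P_4$, so $F$ has at most one isolated vertex. Suppose
that $T$ is a path. Since $2P_3\ssi P_7$ and $2P_1+P_4\ssi P_1+P_6$, we get
$F\ssi P_6$ or $F\ssi P_1+P_5$, and hence $F\ssi S_{1,2,3}$.

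Otherwise $T$ has a centre $c$ and legs of lengths $\ell_1\geq\cdots\geq\ell_k$, where
$k\geq3$. As $F$ is $3P_2$-free, $\ell_3=1$. As $F$ is $2P_3$-free, $\ell_2\leq2$. Also
$\ell_1\leq3$, since otherwise the second, third and fourth vertices after $c$ on the
longest leg would form a $2P_3$ with $c$ and its neighbours on two other legs. If
$\ell_2=1$, then $F\ssi P_1+B_{k-1,3}$. If $\ell_2=2$, then $k=3$ and $F=T$, because
$F-c$ is $(2P_1+2P_2)$-free. In that case $F\ssi S_{1,2,3}$.\qed
\end{proof}

\medskip\noindent
{\bf Theorem~\ref{thm:main} (restated).}
{\em The class of $(H_1,H_2)$-free graphs is dependent if and only if one of
(i)--(vii) holds, up to exchanging the two graphs and complementing both. Model
checking is fixed-parameter tractable in these cases and $\AW$-hard in all others.}

\begin{proof}
The second sentence follows from the first by Lemma~\ref{lem:mc}. The listed classes
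are dependent by Theorems~\ref{thm:clique}, \ref{thm:self}, \ref{thm:paw},
\ref{thm:diamond} and~\ref{thm:gem}, Lemma~\ref{lem:known} and Facts~\ref{f:comp}
and~\ref{f:tww}.

Conversely, suppose that the class is dependent and that neither $H_1$ nor $H_2$ is
contained in~$P_4$. By Lemmas~\ref{lem:test} and~\ref{lem:spider}, one of $H_1,H_2$ is
a spider forest. By Fact~\ref{f:comp}, so is one of $\overline{H_1},\overline{H_2}$. A
forest whose complement is a forest is $(3P_1,2P_2)$-free, so by
Lemma~\ref{lem:forests}(1) the same $H_i$ cannot play both roles. We may thus write
$H_1=\overline{F_1}$ and $H_2=F_2$, where $F_1$ and $F_2$ are spider forests that are
not contained in~$P_4$. The pair $\{F_1,F_2\}$ is not hard. Exchanging $F_1$ and $F_2$
amounts to exchanging and complementing $H_1$ and~$H_2$, so we may do it freely. Below,
(a)--(h) refer to Lemma~\ref{lem:hard} and (1)--(4) to Lemma~\ref{lem:forests}. In each
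case we assume that no earlier case applies.

\step{Case 1:}{One of the forests, say $F_1$, is contained in $P_1+P_3$.}
By~(1), $F_1$ contains~$3P_1$. By (e) and~(f), we can apply (4) to~$F_2$. This
gives~(v).

\step{Case 2:}{One of the forests, say $F_1$, has no edges.}
Then $F_1$ contains~$4P_1$. By (c) and~(d), we can apply (2) to~$F_2$. This gives~(ii).

\medskip\noindent
From now on, each $F_i$ has an edge and is contained in neither $P_4$ nor $P_1+P_3$.
By~(3), this has the following consequence.

\step{Claim 1.}{If $F_i$ is $(2P_2,2P_1+P_2)$-free, then
$K_{1,3}\ssi F_i\ssi P_1+K_{1,s}$ for some~$s$.}

\step{Case 3:}{One of the forests, say $F_2$, contains $K_{1,3}$.}
By~(a), Claim~1 applies to~$F_1$. In particular $F_1$ contains~$K_{1,3}$, so by (a)
again Claim~1 applies to~$F_2$. This gives~(iii).

\medskip\noindent
Now all components of $F_1$ and $F_2$ are paths. By~(b), we may assume that $F_1$ is
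$2P_2$-free. Then $F_1=tP_1+P_k$ with $k\in\{2,3,4\}$, and $F_1$ contains $2P_1+P_2$ by
Claim~1.

\step{Case 4:}{$F_1$ contains $4P_1$.}
By (c) and~(d), we can apply (2) to~$F_2$. As $F_2$ is $K_{1,3}$-free and is not~$P_4$,
we get $F_2\ssi sP_1+P_3$ for some~$s$. By~(1), $F_2$ contains~$3P_1$, so $F_1$ is
$(2P_1+P_4)$-free by~(f). If $k=4$, then $t\leq1$ and $F_1$ would be $4P_1$-free. Hence
$k\leq3$, and (iv) holds.

\step{Case 5:}{$F_1$ is $4P_1$-free.}
Then $F_1$ is $2P_1+P_2$ or $P_1+P_4$. By (e), (f) and~(g), the forest $F_2$ contains
none of $2P_3$, $3P_2$, $2P_1+2P_2$, $2P_1+P_4$, $P_6$ and $P_2+P_4$. So either $F_2$
has two non-trivial components and $F_2\ssi P_1+P_2+P_3$, or it has one and
$F_2\ssi P_1+P_5$ or $F_2\ssi sP_1+P_3$ for some~$s$. If $F_1=2P_1+P_2$, then (iv) or
(vi) holds.

Let $F_1=P_1+P_4$. By (d) and~(h), $F_2$ is also $(4P_1,P_1+2P_2)$-free. If $F_2$ has
two non-trivial components, it has no isolated vertex, so $F_2\ssi P_2+P_3$. Otherwise
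$F_2=t'P_1+P_{k'}$ with $2\leq k'\leq5$ and $t'+\lceil k'/2\rceil\leq3$, so $F_2=P_5$
or $F_2\ssi P_1+P_4$. In both cases (vii) holds.\qed
\end{proof}

\medskip\noindent
{\bf Theorem~\ref{thm:bip} (restated).}
{\em The class of $H$-free bipartite graphs is dependent if and only if $H$ is
contained in $sP_1+K_{1,s}$, $P_1+B_{s,3}$ or $S_{1,2,3}$ for some~$s$.}

\begin{proof}
Bipartite graphs are paw-free, so the condition is sufficient by
Theorem~\ref{thm:paw}. The star crossings are bipartite, as are the graphs constructed
for Lemma~\ref{lem:hard}(e) and~(f). If the class is dependent, then by
Lemma~\ref{lem:test} each of these graphs contains~$H$. By Lemma~\ref{lem:spider}, $H$
is then a spider forest, and Lemma~\ref{lem:forests}(4) applies to it.\qed
\end{proof}

\section{An Application}\label{sec:app}

We now use the hard pairs to compare twin-width with clique-width. Let $\mathcal S$ be
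the class of spider forests of maximum degree at most~$3$. In our notation, the summary
of Bonamy et al.~\cite[Theorem~9 and Open Problem~1]{BBDJPP21} yields the following.

\begin{lemma}[\cite{BBDJPP21}]\label{lem:summary}
If the class of $(H_1,H_2)$-free graphs has unbounded clique-width, then $(H_1,H_2)$ is
equivalent to a pair in~\eqref{eq:five}, to a pair with neither member in~$\mathcal S$,
or to a pair $(H_1',H_2')$ with $\overline{F_1}\ssi H_1'$ and $F_2\ssi H_2'$, where
$\{F_1,F_2\}$ is listed in Lemma~\ref{lem:hard} or is one of
$$\{4P_1,K_{1,3}\},\quad\{3P_1,4P_1+P_2\},\quad\{2P_1+P_2,5P_1\},\quad
\{3P_1+P_2,4P_1\}.$$
\end{lemma}

\medskip\noindent
{\bf Theorem~\ref{thm:tww} (restated).}
{\em If $(H_1,H_2)$ is not equivalent to a pair in~\eqref{eq:five}, then the class of
$(H_1,H_2)$-free graphs has bounded twin-width if and only if it has bounded
clique-width.}

\begin{proof}
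One direction is part of Fact~\ref{f:tww}. For the other, note first that equivalence
preserves boundedness of twin-width. For complementation this follows from
Fact~\ref{f:tww}. For the exchange of $K_3$ and the paw, we use that the twin-width of
a graph is the maximum over its components, and that every component of a paw-free
graph is $K_3$-free or complete multipartite~\cite{Ol88}, and in the latter case
$P_4$-free.

It remains to show that the outcomes of Lemma~\ref{lem:summary} other
than~\eqref{eq:five} force unbounded twin-width. For hard pairs this follows from
Fact~\ref{f:tww}. For each other outcome we show that the class transduces all cubic
graphs, which suffices by Facts~\ref{f:tww} and~\ref{f:cubic}. Let $G$ be a cubic
graph. Subdividing every edge a fixed number of times can be undone by a transduction,
and so can complementation within or between colour classes.

If neither forbidden graph is in~$\mathcal S$, then subdividing every edge of $G$
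sufficiently many times avoids both. The number of subdivisions depends only on the two
forbidden graphs.

Replace every vertex of $G$ by a triangle, attaching one of its edges to each corner.
The result is $(K_4,K_{1,3})$-free, and $G$ is recovered by marking one vertex in each
triangle.

Let $D$ be obtained from $G$ by subdividing every edge once. It is bipartite and
$C_4$-free, and has maximum degree~$3$. Its bipartite complement is
$(K_3,4P_1+P_2)$-free. Indeed, on the vertices of a $4P_1+P_2$, the graph $D$ would
induce $K_{1,5}$, $K_{2,4}$ or $K_{3,3}$ with one edge removed. Each of these has a
vertex of degree~$4$ or a~$C_4$.

For the last two pairs, let $U$ and $W$ be the sides of~$D$. By K\H{o}nig's theorem,
$D$ has a proper edge-colouring $c$ with colours $0,1,2$. Form $D'$ by replacing each
edge $e=uw$, where $u\in U$, by a path $u,e_U,e_W,w$. Then $D'$ has no cycle of length
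$3$ or~$4$. Give all vertices of $U\cup W$ the colour~$\infty$.

First colour $e_U$ with $c(e)$ and $e_W$ with $c(e)+1\bmod3$. This is a proper
$4$-colouring of $D'$ in which no vertex has two neighbours of the same colour. Turn
the colour classes into cliques. The result is $5P_1$-free. Every triangle lies inside
a colour class, so it is also diamond-free.

Alternatively, colour $(e_U,e_W)$ with $(0,1)$ if $c(e)=0$ and with $(1,0)$ otherwise.
This is a proper $3$-colouring of $D'$ in which no vertex has three neighbours of the
same colour. Turning the colour classes into cliques gives a $4P_1$-free graph. A $K_4$
that meets several classes would yield in $D'$ a triangle, a $C_4$ or a vertex with
three neighbours of one colour. So every $K_4$ lies inside a class. The graph
$\overline{3P_1+P_2}$ is not complete, but it is covered by two intersecting copies
of~$K_4$. It is therefore excluded.\qed
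\end{proof}

\section{Concluding Remarks}

We have classified monadic dependence, and with it the complexity of first-order model
checking, for all classes of $(H_1,H_2)$-free graphs. The proof shows that very few of
the patterns in Lemma~\ref{lem:patterns} matter here. Up to complementation, every
independent class of this form includes the finite induced subgraphs of an unflipped
star crossing or of one of the eight flipped crossings in Lemma~\ref{lem:hard}, all of
which have $r\leq2$. We suggest two directions for further work.

\step{}{1. Find direct algorithms for the classes in Theorem~\ref{thm:main}.}
Our proof excludes patterns and does not produce a decomposition, so the running time
is the one given by Lemma~\ref{lem:mc}. A structural description of these classes might
lead to algorithms that are linear in the size of the graph.

\step{}{2. Decide whether these classes have bounded merge-width.}
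For large~$s$, each of the families in (ii)--(v) includes a class of unbounded
twin-width, by the constructions of Section~\ref{sec:app}. Those constructions all come
from graphs of bounded degree. It is therefore conceivable that merge-width, which is
bounded both for bounded degree and for bounded twin-width (see~\cite{DMT26}), is
bounded on exactly the classes of Theorem~\ref{thm:main}.

\end{document}
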